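# A short proof of the Cao–Xie theorems on Ricci shrinkers with half positive isotropic curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Xie classified four-dimensional gradient shrinking Ricci solitons that have half positive, or half nonnegative, isotropic curvature and a Ricci eigenvalue of multiplicity three. We give a short proof that uses no classification of conformally flat, half conformally flat or Kähler solitons. A perfect square and an integration by parts show that the Ricci hypothesis alone forces the soliton to be Einstein or cylindrical, in every dimension $n\ge4$. We also derive their curvature lower bound from the second derivative test and two explicit comparison functions.

## 1. Results and previous work

A *shrinker* is a complete connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ such that
$$Rc+\nabla^2f=\tfrac12g .$$
We normalize $f$ by $R+|\nabla f|^2=f$, where $R$ is the scalar curvature.

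On an oriented four-manifold, the curvature operator on $\Lambda^+\oplus\Lambda^-$ has the form
$$\begin{pmatrix}A&B\\B^t&C\end{pmatrix},\qquad A=W^++\tfrac R{12}I,\qquad \operatorname{tr}A=\tfrac R4 .$$
Let $A_1\le A_2\le A_3$ be the eigenvalues of $A$. The manifold has *half positive isotropic curvature* (half PIC) if $A_1+A_2>0$ for one of its two orientations. It has *half nonnegative isotropic curvature* (half NNIC) if $A_1+A_2\ge0$ for one of them. Reversing the orientation exchanges $A$ and $C$, and we always choose it so that the condition holds for $A$.

We reprove the following classification [4, Theorem 1.3].

**Theorem 1.** *Let $M^4$ be an oriented shrinker whose Ricci tensor has, at each point, an eigenvalue of multiplicity at least three.*

*(a) If $M$ has half PIC, it is isometric to $\mathbb S^4$, $\mathbb{CP}^2$, or a finite quotient of $\mathbb S^3\times\mathbb R$.*

*(b) If $M$ has half NNIC, it is one of these spaces, the Gaussian shrinker $\mathbb R^4$, a compact Kähler–Einstein surface, or the quotient of such a surface by a free antiholomorphic isometric involution.*

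The arXiv version of [4] lists only $\mathbb{CP}^1\times\mathbb{CP}^1$ in place of the last two cases of (b). Section 6 shows that this list is incomplete and that the one above is sharp.

### The known proofs

Cao and Xie give two proofs. Both apply the Yau–Naber Liouville theorem to a pinching function of one diagonal block of the curvature operator, and conclude that $M$ is Einstein or half conformally flat. Both then invoke:

- the classification of half conformally flat shrinkers [2, 8], which rests on further classification results for solitons and on Hitchin's theorem;
- for (b), the Richard–Seshadri classification of Einstein manifolds with half NNIC [20], and the classification of Kähler shrinkers with nonnegative isotropic curvature.

I know of no simpler proof in the literature. The 2026 analogues for steady and expanding solitons [6] also pass through half conformal flatness.

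### What is new

Of the results just listed we keep only Hitchin's theorem, which is itself a special case of Theorem 1(a). The main observation is that isotropic curvature plays no role outside the Einstein case.

**Theorem 2.** *Let $M^n$, $n\ge4$, be a shrinker whose Ricci tensor has, at each point, an eigenvalue of multiplicity at least $n-1$. Then $M$ is the Gaussian shrinker, a compact Einstein manifold, or a finite quotient of $N^{n-1}\times\mathbb R$ with $N$ compact Einstein. In the last two cases the Einstein constant is $\frac12$.*

To my knowledge this statement is new. The proof uses the tensor $Rc/R$, following Hamilton [11] and the work of Ni–Wallach [17] and Petersen–Wylie [18] on shrinkers with $W=0$. The new point is that, by identity (5) below, no hypothesis on $W$ is needed. Petersen and Wylie [18, §3] proved the splitting when the Ricci eigenvalues are already known to be $(0,\mu,\dots,\mu)$ with $\mu\neq0$.

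We also give a short proof of the other main result of Cao and Xie [4, Theorem 1.1]. It is not needed for Theorem 1.

**Theorem 3.** *Let $M^4$ be an oriented shrinker.*

*(a) If $A_1+A_2\ge0$, then $A\ge0$.*

*(b) If $A_1+A_2>0$, then $A>0$, and $A_1\ge K/f$ for some constant $K>0$.*

Part (a) was found independently by Cho and Li [9]. The proofs in [4, 9] use B.-L. Chen's parabolic localization [7], and also cover ancient Ricci flows. For shrinkers we replace that argument by comparison with a multiple of $f^2+4$. Powers of $f$ were used in a similar way by Naff [16], and a different elliptic method, based on a Liouville theorem, appears in [18, §4]. For (b), the proof in [4] uses the two-term barrier of Chow–Lu–Yang [10]. We keep their idea but use the single function $1/(f-2)$.

## 2. Standard facts

Write $\Delta_f=\Delta-\nabla_{\nabla f}$. This operator is symmetric with respect to $dm=e^{-f}dv$. For a symmetric two-tensor $h$, put $Rm(h)_{ij}=R_{ikjl}h_{kl}$. The map $h\mapsto Rm(h)$ is self-adjoint, and $Rm(g)=Rc$.

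Besides the theorems of Myers and de Rham and Hopf's strong maximum principle, we use three facts.

**(F1) The soliton identities** ([12]; see also [18, §2]). On a shrinker,
$$\Delta_ff=\tfrac n2-f,\qquad \Delta_fR=R-2|Rc|^2,\qquad \Delta_fRc=Rc-2Rm(Rc).\tag{1}$$
In dimension four,
$$\Delta_fA=A-2\,(A^2+2A^\#+BB^t).\tag{2}$$
Here $A^\#=\operatorname{diag}(A_2A_3,\,A_1A_3,\,A_1A_2)$ in an orthonormal basis in which $A=\operatorname{diag}(A_1,A_2,A_3)$.

**(F2) Sign and growth.** A shrinker has $R\ge0$ [7], and $R>0$ unless it is Gaussian [19]. In particular $0\le R\le f$ and $|\nabla f|^2\le f$. If $r$ is the distance from a fixed point, then by [3] there is a constant $c$ with
$$\tfrac14(r-c)_+^2\le f\le\tfrac14(r+c)^2,\qquad \operatorname{Vol}\{r\le t\}\le ct^n .$$
We use these estimates only to know that $f$ is proper and that $\int f\,dm<\infty$.

**(F3) Hitchin's theorem** ([13]; [1, Theorem 13.30]). A compact oriented Einstein four-manifold with $R>0$ and $W^+=0$ is isometric, up to scale, to the standard $\mathbb S^4$ or $\mathbb{CP}^2$.

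Fix a smooth function $\phi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $k\ge1$, the cutoff $\chi_k=\phi(f/k)$ is supported in the compact set $\{f\le2k\}$. There $|\nabla f|^2\le2k$ and $|\Delta_ff|\le 2k+\frac n2$, so
$$|\nabla\chi_k|^2\le c_0/k,\qquad |\Delta_f\chi_k|\le c_0,\tag{3}$$
with $c_0$ independent of $k$. By (1),
$$2\int\chi_k|Rc|^2\,dm=\int R\,(\chi_k-\Delta_f\chi_k)\,dm\le(1+c_0)\int f\,dm .$$
Letting $k\to\infty$ recovers an estimate of Munteanu and Sesum [15]:
$$\int|Rc|^2\,dm<\infty.\tag{4}$$

## 3. Proof of Theorem 2

Assume that $M$ is not Gaussian, so $R>0$. Define the smooth function
$$P=|Rc|^4-R\,\langle Rm(Rc),Rc\rangle .$$

**Step 1: $P$ is a square.** At a given point write $Rc=\mu g+\sigma\,\nu\otimes\nu$ with $|\nu|=1$, and put $\lambda=Rc(\nu,\nu)$. This is pointwise algebra, so no regularity of $\mu,\sigma,\nu$ is required. Since $Rm(g)=Rc$ and $R_{ikjl}\nu_i\nu_k\nu_j\nu_l=0$, we have
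$$|Rc|^2=\mu R+\sigma\lambda,\qquad \langle Rm(Rc),Rc\rangle=\mu^2R+2\mu\sigma\lambda .$$
Therefore
$$P=(\sigma\lambda)^2.\tag{5}$$

**Step 2: integration by parts.** Let $T=Rc/R$. Then $R^2\nabla T=R\,\nabla Rc-dR\otimes Rc$, so (1) gives
$$e^f\operatorname{div}\big(e^{-f}R^2\nabla T\big)=R\,\Delta_fRc-(\Delta_fR)\,Rc=2|Rc|^2Rc-2R\,Rm(Rc).$$
The inner product of the right side with $T$ is $2P/R$. Pair both sides with $\chi_k^2T$ and integrate by parts with respect to $dm$. Using
$$\langle\nabla T,\nabla(\chi_k^2T)\rangle=|\nabla(\chi_kT)|^2-|\nabla\chi_k|^2|T|^2,$$
we obtain
$$\int\Big(R^2|\nabla(\chi_kT)|^2+\frac{2\chi_k^2P}{R}\Big)dm=\int|\nabla\chi_k|^2|Rc|^2\,dm .$$
The right side tends to zero by (3) and (4). Both terms on the left are nonnegative, and $\chi_k=1$ on any given compact set for large $k$. Hence
$$\nabla T=0\qquad\text{and}\qquad\sigma\lambda=0\qquad\text{everywhere.}$$

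**Step 3: conclusion.** The parallel tensor $T$ has constant eigenvalues and trace one. Since $\sigma=0$ or $\lambda=0$, its eigenvalues are
$$\Big(\frac1n,\dots,\frac1n\Big)\qquad\text{or}\qquad\Big(0,\frac1{n-1},\dots,\frac1{n-1}\Big).$$
None equals $\frac12$, because $n\ge4$. The contracted Bianchi identity reads $\nabla R=2\operatorname{div}(RT)=2T(\nabla R)$, so $R$ is constant and $Rc$ is parallel. Now (1) gives $R=2|Rc|^2$, so the nonzero Ricci eigenvalue is $\frac12$.

In the first case $Rc=\frac12g$, and $M$ is compact by Myers' theorem.

In the second case $\ker Rc$ is a parallel line field. By de Rham's theorem the universal cover is $N\times\mathbb R$ with $Rc_N=\frac12g_N$, and $N$ is compact. The universal cover is itself a shrinker, so the lift of $f$ is proper. This lift is constant on each fibre of the covering, so the fibres are finite. ∎

## 4. Proof of Theorem 1

From now on $M$ is an oriented four-dimensional shrinker. We begin with the usual second derivative test for a least eigenvalue.

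**Lemma 4.** *If $\psi$ is smooth near $x$ and $A_1-\psi$ has a local minimum at $x$, then*
$$\Delta_f\psi\le A_1-2A_1^2-4A_2A_3\quad\text{at }x.$$

*Proof.* Extend a unit eigenvector $\xi$ for $A_1(x)$ by parallel transport along geodesics from $x$. Then $A(\xi,\xi)\ge A_1$ near $x$, with equality at $x$. So the smooth function $A(\xi,\xi)-\psi$ has a local minimum at $x$, and there
$$\Delta_f\psi\le\Delta_f\big(A(\xi,\xi)\big)=(\Delta_fA)(\xi,\xi).$$
Now apply (2) and $BB^t\ge0$. ∎

The next lemma is needed only for part (b).

**Lemma 5.** *Suppose $R>0$, $A\ge0$, and $A_1$ vanishes at some point. Then $M$ is Kähler, or is the quotient of a Kähler surface by a free antiholomorphic isometric involution.*

*Proof.* Let $|A|$ be the Hilbert–Schmidt norm. Since $\operatorname{tr}A>0$, both $S=A/|A|$ and $u=\operatorname{tr}A-|A|$ are smooth. We have $u\ge0$, with equality exactly where $A$ has rank one. At a zero of $A_1$, Lemma 4 with $\psi=0$ gives $A_2A_3\le0$. Thus $A_2=0$ and $u=0$ at that point.

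Since $A\ge0$, equation (2) gives $\Delta_fA\le A$. Since $|S|=1$, we have $I-S\ge0$ and
$$\langle S,\Delta_fA\rangle=\Delta_f|A|-|A|\,|\nabla S|^2 .$$
Consequently
$$\Delta_fu+|A|\,|\nabla S|^2=\langle I-S,\Delta_fA\rangle\le\langle I-S,A\rangle=u .$$
Hopf's strong maximum principle gives $u\equiv0$, and the same inequality then gives $\nabla S=0$.

The image of $S$ is therefore a parallel line subbundle of $\Lambda^+$. Its local sections $\pm\omega$ of length $\sqrt2$ are parallel, so they are Kähler forms. If the line bundle is trivial, $M$ is Kähler. Otherwise $\omega$ is defined on a double cover whose deck transformation sends $\omega$ to $-\omega$. ∎

*Proof of Theorem 1.* Three-dimensional Einstein manifolds have constant curvature. So by Theorem 2, $M$ is Gaussian, a finite quotient of $\mathbb S^3\times\mathbb R$, or compact with $Rc=\frac12g$. The Gaussian shrinker does not have half PIC.

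It remains to treat the compact Einstein case. The result in this case is known [20, 14], but the direct proof is short. Here $A_1+A_2+A_3=\frac12$, so $A_1-2A_1^2=2A_1(A_2+A_3)$. At a point $x$ where $A_1$ attains its minimum, Lemma 4 with $\psi=0$ becomes
$$A_2(A_3-A_1)+A_3(A_2-A_1)\le0 .$$
Half NNIC gives $A_2\ge0$, and also $A_3\ge\frac16$. So both terms vanish, and the eigenvalues at $x$ are
$$\big(\tfrac16,\tfrac16,\tfrac16\big)\qquad\text{or}\qquad\big(0,0,\tfrac12\big).$$

In the first case $A_1\ge\frac16$ everywhere. Since $\operatorname{tr}A=\frac12$, this forces $A=\frac16I$, that is, $W^+=0$. By (F3), $M$ is $\mathbb S^4$ or $\mathbb{CP}^2$.

Half PIC excludes the second case, which proves (a). Under half NNIC, the second case gives $\min A_1=0$, and Lemma 5 proves (b). ∎

## 5. Proof of Theorem 3

In both parts $A_2\ge0$, so Lemma 4 has the following consequence.

$(*)$ *If $\Delta_f\psi\ge\psi$, then $A_1-\psi$ has no negative local minimum.*

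Indeed, at a local minimum, $\psi\le\Delta_f\psi\le A_1$.

**(a)** Let $\psi=-\varepsilon(f^2+4)$ with $\varepsilon>0$. From $\Delta_ff=2-f$ and $|\nabla f|^2\le f$ we get
$$\Delta_f\psi-\psi=\varepsilon\big(3f^2-4f-2|\nabla f|^2+4\big)\ge\varepsilon\big(3(f-1)^2+1\big)>0 .$$
The hypothesis gives $A_1\ge-A_3$ and $A_3\le R/4\le f/4$. Hence $A_1-\psi\ge\varepsilon f^2-f/4$. As $f$ is proper, $A_1-\psi$ attains its minimum, so $A_1\ge\psi$ by $(*)$. Letting $\varepsilon\to0$ gives $A_1\ge0$.

**(b)** Now $A_2>0$. By (a), a zero of $A_1$ would be a minimum, and Lemma 4 would give $0\le-4A_2A_3<0$. Hence $A_1>0$.

Choose $\kappa>0$ with $A_1\ge\kappa$ on the compact set $\{f\le3\}$. On $\{f\ge3\}$ put $\psi=\kappa/(f-2)$. Since $\Delta_f(f-2)=-(f-2)$,
$$\Delta_f\psi-\psi=\frac{2\kappa|\nabla f|^2}{(f-2)^3}\ge0 .$$
The function $A_1-\psi$ is nonnegative on $\{f=3\}$. It is also bounded below by $-\psi$, which tends to zero at infinity. If it were negative somewhere, it would attain a negative minimum in $\{f>3\}$, contrary to $(*)$.

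Thus $fA_1\ge\kappa$ on $\{f\ge3\}$. On the compact set $\{f\le3\}$, the continuous function $fA_1$ is positive because $f\ge R>0$. Therefore $K=\inf_M fA_1>0$. ∎

Theorem 3(a) and Lemma 5 together give the following.

**Corollary 6.** *An oriented four-dimensional shrinker with half NNIC is Gaussian, or has $A>0$, or is Kähler after passing to a cover of degree at most two.*

This recovers the dichotomy of [4, Theorem 1.2], with "Kähler" understood up to a double cover, and it does not use Berger's holonomy classification. See [5] for a refinement of that dichotomy.

## 6. The list in Theorem 1(b)

**The list is sharp.** Every oriented shrinker on it satisfies the hypotheses. The Ricci condition is clear. On $\mathbb R^4$, $\mathbb S^4$, $\mathbb S^3\times\mathbb R$ and suitably oriented $\mathbb{CP}^2$ we have $A=\frac R{12}I$. On any Kähler surface the eigenvalues of $A$ are $0,0,R/4$.

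In particular, the Kähler–Einstein metric on $\mathbb{CP}^2\#3\overline{\mathbb{CP}^2}$ [21] satisfies the hypotheses of (b). So does the quotient of $\mathbb S^2\times\mathbb S^2$ by $(x,y)\mapsto(-x,-y)$. Neither appears in the arXiv statement of [4, Theorem 1.3(b)]. The last step of the proof there treats the Kähler–Einstein surface as having nonnegative isotropic curvature, although only the half condition is known.

**When the shorter list holds.** Suppose that both orientations satisfy $A_1+A_2\ge0$. In the compact Einstein case, apply Section 4 to both. Either $M$ is $\mathbb S^4$ or $\mathbb{CP}^2$, or its universal cover has parallel orthogonal complex structures $J_+$ and $J_-$ of opposite orientations. These commute, and $J_+J_-$ is a parallel symmetric involution with two-dimensional eigenspaces. By de Rham's theorem and $Rc=\frac12g$, the cover is $\mathbb{CP}^1\times\mathbb{CP}^1$. This gives the list of [4], up to finite quotients.

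Finally, we have read "multiplicity three" as "at least three", since the list in [4] contains Einstein manifolds. If the multiplicity is exactly three at even one point, Theorem 2 leaves only the finite quotients of $\mathbb S^3\times\mathbb R$. Under that reading, both parts of the statement in [4] follow at once.
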